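\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newcommand{\etal}{\emph{et al.}}
\newcommand{\eps}{\varepsilon}
\newcommand{\depth}{\mathrm{depth}}
\newcommand{\E}{\mathbf{E}}

\title{\MakeUppercase{Redundancy, Space, and Point Location}\\
       \MakeUppercase{in Planar Subdivisions}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be a planar subdivision with $n$ vertices, connected or not, and let
$D$ be a query distribution. Let $\mu^*$ be the optimal expected number of
point-line comparisons over all linear decision trees for point location in
$G$. A randomized polynomial-time algorithm is given that builds a structure
of size $O(n^2)$ using only $\mu^*+O(1)$ expected comparisons. More generally,
for $0\le\eps\le1$ it achieves size $O(n^{2-\eps})$ and
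$\mu^*+O(1+\eps\log(\mu^*+2))$ expected comparisons. This trade-off is shown to
be optimal for every fixed $\eps$, even when $G$ is a triangulation. Thus a
constant additive term is attainable and requires essentially quadratic space,
while the best additive term in linear space is $\Theta(\log\mu^*)$.
\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

A point location structure for a planar subdivision $G$ reports the face of $G$
that contains a query point. Structures of size $O(n)$ with query time
$O(\log n)$ have been known since the work of Kirkpatrick
\cite{k83}.\footnote{Logarithms are binary, except for $\ln$.} Goodrich \etal\
\cite{gor97} and Seidel and Adamy \cite{sa00} later studied the exact number of
point-line comparisons, and the latter brought it down to
$\log n+O(\sqrt{\log n})$.

Fewer comparisons may suffice when the queries follow a known distribution $D$.
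For a triangulation whose faces have entropy $H$, Iacono \cite{i04} obtained
expected query time $O(H+1)$. Arya \etal\ \cite{ammw07} obtained
$H+O(\sqrt H+1)$ expected comparisons in linear space.

When faces have many sides, their entropy is too weak a lower bound. The natural
benchmark is then $\mu^*=\mu^*(G,D)$, the optimal expected cost of a linear
decision tree of any size. For connected $G$, Collette \etal\ \cite{cdilm09}
built, in $O(n\log n)$ time, a linear-size structure that uses
$\mu^*+O((\mu^*)^{2/3}+1)$ expected comparisons. The journal version of their
paper \cite{cdilm12} lowers the exponent to $1/2$. For disconnected $G$, Bose
\etal\ \cite{bose-a,bose-b} achieved $O(\mu^*+1)$. Later work has considered
unknown distributions \cite{im11,cl18}. These results leave open how small the
additive term can be made, and whether the answer depends on the available
space.

In this paper we answer both questions. For every subdivision and every
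$0\le\eps\le1$, we construct a structure of size $O(n^{2-\eps})$ whose expected
number of comparisons is
\[
   \mu^*+O\bigl(1+\eps\log(\mu^*+2)\bigr)
\]
(Theorem~\ref{thm:upper}). At $\eps=0$ this is $\mu^*+O(1)$. We then prove that,
for every fixed $\eps>0$, there are triangulations on which every structure of
that size needs $\mu^*+\Omega(\eps\log\mu^*)$ expected comparisons
(Theorem~\ref{thm:lower}). The constants in both additive terms are absolute.
A structure here means a directed acyclic graph of point-line comparisons, so
its query time is proportional to the number of comparisons.

Our preprocessing is weaker than that of Collette \etal\ It accesses $D$ by
sampling, as in \cite{bose-b}, it succeeds with high probability, and its
running time is a polynomial of large degree. We do not know whether
$\mu^*+O(1)$ can be achieved in time close to the size of the structure.

Several of our tools have earlier sources. Triangulating the leaves of an
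optimal tree is due to Collette \etal\ Sending rare queries to a worst-case
structure is used by Bose \etal, and saving space by first locating the query
in a coarser subdivision is standard \cite{gor97,sa00,ammw07}. The rule that a
segment spanning a cell should never be cut appears in the trapezoid method
\cite{p81} and in binary space partitions \cite{py90}. Dynamic programming over
cells of constant complexity was used by Agarwal and Suri \cite{as98}. Our
lower bound uses nested thin bundles of segments, as does T\'oth's lower bound
for binary space partitions \cite{t03}.

Section~\ref{sec:prelim} fixes the model. Section~\ref{sec:structure} shows
that some near-optimal tree has a restricted form, and Section~\ref{sec:algo}
gives an algorithm that competes with all trees of that form.
Section~\ref{sec:lower}, which depends only on Section~\ref{sec:prelim}, proves
the lower bound.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
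\section{Preliminaries}\label{sec:prelim}

\paragraph{Subdivisions and Distributions.}
The subdivision $G$ is a plane straight-line graph with $n$ vertices, lying in
the interior of a square $\Box$. We may assume that $n$ is large. Faces are
open sets. A \emph{triangulation of $G$} is a finite set of triangles with
union $\Box$ whose interiors are disjoint and each contained in a face.

We assume that every line has probability zero under $D$, which is slightly
weaker than the assumption in \cite{cdilm09}. For the upper bounds we also
assume that $D$ is supported on $\Box$.\footnote{In general, four comparisons
dispose of the queries outside $\Box$, and we condition $D$ on $\Box$ by
rejection sampling. If a preliminary sample shows that $\Pr(\Box)=O(1/n)$, then
any worst-case structure is good enough inside $\Box$.} Algorithms may draw
independent samples from $D$. They run on a real RAM that can find roots of
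polynomials of constant degree.

\paragraph{Decision Trees and Diagrams.}
A \emph{(linear decision) diagram} is a rooted directed acyclic graph. Each
internal node tests whether the query lies in a closed halfplane and has one
outgoing edge for each outcome. The \emph{size} of a diagram $R$ is its number
of nodes, and its \emph{cost} $\mu_D(R)$ is the expected number of tests made.
Every diagram unfolds into a \emph{tree} of the same cost.

The points that reach a node $v$ of a tree form a convex set. Its interior
(within $\Box$) is the \emph{cell} $r(v)$, and $\Pr(v)$ is its probability. A
tree is \emph{for $G$} if the cell of each leaf is contained in a face, which
labels the leaf, and every query receives a face whose closure contains
it.\footnote{As in \cite{cdilm09}, leaves may not straddle edges. To allow
leaves to straddle isolated vertices, or edges with the same face on both
sides, delete these from $G$ first.} A diagram is for $G$ if its unfolding is.
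We let $\mu^*$ be the infimum of the costs of the trees for $G$, and put
\[
   \lambda=\log(\mu^*+2).
\]
A test whose line misses the cell of its node can be removed without increasing
the cost. In the upper bounds we remove such tests without comment. Every point
that reaches $v$ then lies in the closure of $r(v)$.

A test splits a $k$-gon into two cells that have at most $k+1$ sides each and
at most $k+4$ sides together. A convex $k$-gon can be cut into $k-2$ triangles
by $O(\log k)$ levels of tests along diagonals.

\paragraph{Entropy.}
We write $H(\Delta)$ for the entropy of the triangle of $\Delta$ that contains
the query, and $H(T)$ for the entropy of the leaf of $T$ that it reaches.
\emph{Gibbs' inequality} says that, for probabilities $p_i$ and positive
weights $w_i$,
\[
  \sum_i p_i\log(1/p_i)\le\sum_i p_i\log(1/w_i)+\log\sum_i w_i .
\]
Let $p_v$ be the conditional probability of going left at an internal node $v$,
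and let $h_2$ be the binary entropy function. By the chain rule, the
\emph{redundancy} of $T$ is
\begin{equation}\label{eq:red}
  \mu_D(T)-H(T)=\sum_v\Pr(v)\bigl(1-h_2(p_v)\bigr)
     \ge 2\sum_v\Pr(v)(p_v-1/2)^2 .
\end{equation}

\paragraph{Standard Tools.}
We use the following results. The first two are polynomial-time constructions.
\begin{enumerate}
\item For $m$ triangles with disjoint interiors, there is a diagram of size
$O(m)$ and depth $O(\log(m+1))$ that finds a triangle containing any given
point of their union \cite{k83}. Hence $\mu^*=O(\log n)$ and
$\lambda=O(\log\log n)$.
\item A bounded-degree planar graph with $m$ vertices can be split into parts
of at most $r$ vertices by deleting $O(m/\sqrt r)$ edges \cite{lt80}.
\item For an ordered list of items with positive weights $w_i$ of sum $W$,
there is a binary search that finds item $i$ in at most $\log(W/w_i)+2$ steps
\cite{gm59}.
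\end{enumerate}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Near-Optimal Decision Trees}\label{sec:structure}

We first show that a near-optimal tree has redundancy $O(\lambda)$. We then use
this fact twice, once to simplify the cells of the tree and once to reduce its
size.

\subsection{Bounding the Redundancy}

Our first lemma says that the probability can be halved repeatedly without
cutting any segment very often. Two segments \emph{cross} if they meet in a
single point interior to both.

\begin{lem}\label{lem:quad}
Let $E$ be a finite set of pairwise non-crossing segments in $\Box$. A square
containing $\Box$ can be split recursively into convex quadrilaterals so that,
for every $d$, each quadrilateral at depth $d$ has probability at most
$2^{1-d}$, and each segment of $E$ meets at most $(d+1)^2$ of them.
\end{lem}

\begin{proof}
Start with a square slightly larger than $\Box$. We maintain that no endpoint
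of a segment lies on a side of a quadrilateral and that no corner lies on a
segment. A \emph{piece} is a nonempty intersection of a segment with a
quadrilateral. It has type~0 if it contains an endpoint of the segment. Otherwise
it has type~1 if it joins adjacent sides, and type~2 if it joins opposite sides.

Since segments do not cross, all type~2 pieces in a quadrilateral join the same
two sides, say left and right, and any two of them are equal or disjoint. (If
there are none, choose either pair of opposite sides.) Move a left-to-right cut
continuously from the bottom side to the top side, interpolating its endpoints
linearly between consecutive type~2 pieces. The probability below the cut
varies continuously, and at all but finitely many positions the cut avoids
every type~2 piece. So some cut avoids these pieces and comes as close as we
like to bisecting the probability. A small perturbation restores the invariant.
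Taking the errors small enough gives the bound $2^{1-d}$.

Now fix a segment. It has at most two type~0 pieces at each depth, and cutting
one of them creates at most one piece of another type. Cutting a type~1 piece
gives one piece of type~1 and one of type~2. Type~2 pieces are never cut, and
uncut pieces keep their type. So there are at most $2d$ type~1 pieces at depth
$d$, and the next level adds at most $2d+2$ pieces. The total at depth $d$ is
at most $1+d(d+1)$.
\end{proof}

Let $\Delta$ be a triangulation of $G$ and let $E$ include the sides of its
triangles. Follow the cuts of Lemma~\ref{lem:quad}, stopping as soon as the
cell lies in a face. The probability that the query lies in $t\in\Delta$ and
makes a test at depth $d$ is at most $\min\{\Pr(t),6(d+1)^22^{-d}\}$. With
$x=\log(1/\Pr(t))$, the sum of these terms over $d$ is at most
$\Pr(t)(x+2\log(x+2)+O(1))$. By Jensen's inequality, the expected number of
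tests is at most
\begin{equation}\label{eq:quad}
   H(\Delta)+2\log(H(\Delta)+2)+O(1).
\end{equation}
Switching to a worst-case structure at a large depth makes the tree finite, so
\eqref{eq:quad} is also an upper bound on $\mu^*$.

Call a leaf \emph{tiny} if its probability is less than $n^{-3/2}$.

\begin{lem}\label{lem:red}
Let $T$ be a tree for $G$ of cost $\mu^*+O(1)$. Then $T$ has redundancy
$O(\lambda)$, and its tiny leaves have total probability $O(\lambda/\log n)$.
Moreover, $G$ has a triangulation $\Delta$ with $O(n)$ triangles and
$H(\Delta)\le\mu^*+O(\lambda)$.
\end{lem}

\begin{proof}
Triangulate the leaf cells of $T$ to obtain $\Delta_0$. A leaf at depth $d$
gives at most $d+2$ triangles, so $H(\Delta_0)\le H(T)+O(\lambda)$ by Jensen's
inequality. Keep all triangles of probability at least $2/n$ and none of
probability less than $1/n$. Those in between may be kept or not. The kept
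triangles and $G$ form a plane graph with $O(n)$ vertices. Triangulating the
area outside the kept triangles gives a triangulation $\Delta$ of size $O(n)$.

Give each kept triangle its probability as weight, and give the other triangles
of $\Delta$ weight $1/n$. The total weight is $O(1)$. A query in
$t\in\Delta_0$ lies in a triangle of $\Delta$ of weight at least $\Pr(t)/2$,
and of weight at least $\sqrt n\Pr(t)$ if its leaf is tiny. If $\tau$ is the
total probability of the tiny leaves, Gibbs' inequality gives
\[
   H(\Delta)\le H(T)-(\tau/2)\log n+O(\lambda).
\]
This proves the last claim. By \eqref{eq:quad}, we now have
$\mu_D(T)\le H(\Delta)+O(\lambda)$. Therefore
$(\mu_D(T)-H(T))+(\tau/2)\log n=O(\lambda)$, and both terms are nonnegative.
\end{proof}

\subsection{Anchors}

An \emph{anchor} is a node whose cell has at most 10 sides. Put
$L=\lceil(\log\log n)^2\rceil$. The next lemma says that anchors can be made
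frequent at constant expected cost.

\begin{lem}\label{lem:anchor}
There is a tree for $G$, of cost $\mu^*+O(1)$ and depth $O(\log^2n)$, in which
every downward path of $2L$ nodes contains an anchor.
\end{lem}

\begin{proof}
Take a tree of cost at most $\mu^*+1$ and switch to a worst-case structure at
depth $\lceil\log^2n\rceil$. By Markov's inequality, the resulting tree $T_0$
has cost $\mu^*+O(1)$.

Build $T$ from the top down by following $T_0$. Call a node of $T$
\emph{overdue} if it is the $L$th consecutive non-anchor below an anchor. Its
cell has at most $L+10$ sides. At an overdue node, insert $O(\log L)$ levels of
tests that cut the cell into triangles, and resume $T_0$ in each triangle. Then
$T$ has the required depth and anchors. If $Z$ is the number of overdue nodes
on the search path, then
\begin{equation}\label{eq:insert}
   \mu_D(T)\le\mu_D(T_0)+O(\log L)\,\E Z
   \qquad\text{and}\qquad H(T)\ge H(T_0).
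\end{equation}

To bound $\E Z$, consider a walk down $T$ directed by fair coin tosses. At each
node, designate a child with the fewest sides. The designated child of an
anchor is an anchor. The designated child of a $k$-gon with $k\ge11$ has at
most $\lfloor k/2\rfloor+2\le k-4$ sides. So if the $L$ nodes after an anchor
are all non-anchors, then fewer than $L/5$ of them are designated. For a given
anchor, this has probability at most $2^{(h_2(1/5)-1)L}\le2^{-L/4}$. From the
root or from an overdue node, the walk therefore reaches a further overdue node
with probability $O(\log^2n)2^{-L/4}\le2^{-L/5}$. Summing over the leaves
$\ell$ of $T$,
\[
  \sum_\ell2^{-\depth(\ell)+Z(\ell)L/10}\le\sum_{z\ge0}2^{-zL/5}2^{zL/10}\le2 .
\]
Gibbs' inequality with these weights gives
$H(T)\le\mu_D(T)-(L/10)\E Z+1$. Together with \eqref{eq:insert} and
Lemma~\ref{lem:red} for $T_0$, this yields $\E Z=O(\lambda/L)$. The insertions
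thus cost $O(\lambda\log L/L)=O(1)$.
\end{proof}

\subsection{Partial Trees}\label{sec:partial}

To save space, we let a tree hand some queries to shared structures. Fix
$0\le\eps\le1/3$ and let $m=\lceil n^{1-\eps}/\log^4n\rceil$. Triangulate $G$
using only its vertices and the corners of $\Box$. Apply the second standard
tool to the dual graph. This partitions the triangles into groups of at most
$(n/m)^2$ triangles, with $O(m)$ \emph{separating edges} between different
groups.

Build a worst-case diagram for each group and one for the whole triangulation.
Their total size is $O(n)$. Their depths are at most
\[
   B_0=O(\eps\log n+\log\log n)\qquad\text{and}\qquad B_1=O(\log n),
\]
respectively, where we take $0<B_0<B_1$.

The \emph{charge} of an open convex subset of $\Box$ is 0 if the set lies in a
face or is empty. Otherwise it is $B_0$ if the set avoids the separating edges,
in which case the set lies within one group. In all other cases it is $B_1$.
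Shrinking a set cannot increase its charge.

A \emph{partial tree} is any tree of tests. Its \emph{cost} is the expectation
of the depth of the leaf reached plus the charge of that leaf's cell. Linking
the leaves to the shared structures gives a diagram for $G$ of no greater cost,
with $O(n)$ additional nodes. A partial tree is \emph{tame} if its depth is at
most $\log^3n$ and every downward path of $3L$ nodes contains an anchor.

\begin{lem}\label{lem:small}
There is a tame partial tree of size $O(n^{2-\eps}/\log n)$ and cost
$\mu^*+O(1+\eps\lambda)$.
\end{lem}

\begin{proof}
Let $T$ be the tree of Lemma~\ref{lem:anchor}. We keep the top of $T$ and
replace the rest by one-dimensional searches.

Call an internal node \emph{balanced} if each child receives at least a third
of its probability. For any $p$, at most $3/p$ balanced nodes have probability
greater than $p$, since they are branching nodes of the subtree formed by the
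nodes of probability greater than $p/3$. Let $U(p)$ count the unbalanced nodes
of probability greater than $p$. By \eqref{eq:red} and Lemma~\ref{lem:red},
\[
  \sum_{j\ge0}2^{-j}U(2^{-j})\le2\sum_{v\text{ unbalanced}}\Pr(v)=O(\log\log n).
\]
So some power of two $p$ between $1/(n\log^2n)$ and $1/(n\log n)$ has
$U(p)=O(1/p)$.

Truncate $T$ at the first nodes of probability at most $p$, and call these
nodes \emph{light}. The truncated tree has size $O(1/p)$, so its leaf cells
have $O(1/p)$ sides in total. The light cells that contain a vertex of $G$ have
total probability at most $np\le1/\log n$. We leave them as they are, at
expected charge $O(1)$. We cut every other light cell into triangles. This
gives $O(1/p)$ triangles and adds $p\cdot O(1/p)=O(1)$ expected tests.

Let $t$ be one of these triangles, with $\Pr(t)>0$. The edges of $G$ and the
separating edges meet its interior in non-crossing chords. Any set of such
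chords divides $t$ into parts whose adjacency tree has at most three leaves,
because each leaf part contains its own corner of $t$. In particular, each part
is bounded by at most three chords.

Call the components of $\mathrm{int}(t)\setminus G$ \emph{rooms}, and call a
room \emph{heavy} if its probability is at least $\Pr(t)/m$. Divide $t$ along
the chords that bound heavy rooms and along the separating chords that lie
outside heavy rooms. There are $O(m)$ parts, and each is a heavy room or has
charge at most $B_0$. Give each heavy room its conditional probability in $t$
as weight, and give each other part weight $1/m$. The total weight is $O(1)$.

After at most three tests along chords, the remaining parts are linearly
ordered, and we finish with a weighted binary search along the chords between
them. This search has depth $O(\log n)$, and its cells have at most six sides.
A query in any room $F$, heavy or not, makes at most $\log(1/\Pr(F\mid t))+O(1)$
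tests in $t$.

Given $t$, the room of a query is determined by its leaf in $T$. Conditioning
does not increase entropy, so
\[
  H(\text{room}\mid\text{triangle})\le H(\text{leaf}\mid\text{triangle})
      \le H(\text{leaf}\mid\text{light node}).
\]
By \eqref{eq:red}, the right-hand side is at most the expected number of tests
that $T$ makes below the light nodes concerned. So the new tree makes
$\mu^*+O(1)$ expected tests.

It remains to bound the charges in the rooms that are not heavy. A light cell
contains at most $pn^{3/2}\le\sqrt n$ leaves of $T$ that are not tiny, and each
meets at most one room of $t$. Hence the probability of lying in a room that is
not heavy is at most $\sqrt n/m$ plus the probability of a tiny leaf. By
Lemma~\ref{lem:red}, the expected charge is
$B_0\cdot O(\lambda/\log n)=O(1+\eps\lambda)$.

The size is $O(m/p)=O(n^{2-\eps}/\log^2n)$. Light cells have $O(L)$ sides, so
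triangulating them takes $O(\log L)$ levels, and the tree is tame.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Point Location in Arbitrary Planar Subdivisions}\label{sec:algo}

Anchors cut only polynomially many subsets from a sample, and between anchors
we can afford to route queries along approximate lines. The difficulty is at
the leaves. A cell must lie exactly inside a face, and testing all of its sides
again could cost more than a constant. We resolve this by letting each line be
positioned exactly for the benefit of just one leaf.

\subsection{Certifying the Leaves}

Each side of a leaf cell lies on the boundary of $\Box$ or on the line of
exactly one ancestor. If that ancestor is assigned to the leaf, we say that the
leaf \emph{owns} the side.

\begin{lem}\label{lem:own}
For any tree and any distribution on its leaves, each internal node can be
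assigned to one leaf below it so that, in expectation, a random leaf fails to
own at most 7 of its sides.
\end{lem}

\begin{proof}
Order the leaves by decreasing probability. Assign each node $v$ to the first
leaf below it that has a side on its line.

Consider the first $j$ leaves, and suppose that $t\ge1$ of them lie below $v$
and have a side on its line. These account for $t-1$ unowned sides, and the
paths to them branch at $t-1$ nodes $u$. For each such $u$, either $u=v$, or
the line of $u$ splits the side of $r(u)$ that lies on the line of $v$. A line
splits at most two sides of a convex polygon, so each $u$ arises from at most
three nodes $v$. The paths to the first $j$ leaves branch at only $j-1$ nodes.
Including the sides on the boundary of $\Box$, these leaves therefore have at
most $3(j-1)+4j\le7j$ unowned sides. Summation by parts finishes the proof.
\end{proof}

Next we show how to find exact lines for a single leaf. Let $\mathcal O$ be a
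set of $O(n)$ segments and points, called \emph{obstacles}, and let $Q$ be a
finite point set. The \emph{trace} of a halfplane $h$ is $h\cap Q$.

Suppose we are given $a,b\in Q$, with abscissae $a_x<b_x$, and a sequence of
$k$ traces. A \emph{roof} for these data consists of closed lower halfplanes
$h_1,\ldots,h_k$ with the given traces, and numbers
$a_x=x_0\le\cdots\le x_k=b_x$, satisfying the following condition for each $i$:
no obstacle point with abscissa in $(x_{i-1},x_i]$ lies both in the interior of
$h_i$ and on or above the line $ab$. A \emph{floor} is defined symmetrically.
The intersection of the slab $a_x\le x\le b_x$ with the halfplanes of a roof
and of a floor has no obstacle point in its interior.

\begin{lem}\label{lem:roof}
A roof or floor with given data can be found, if one exists, in time polynomial
in $n$, $|Q|$ and $k$.
\end{lem}

\begin{proof}
Let $I_i$ be the set of values $x_i\le b_x$ that can be attained while meeting
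the requirements on $h_1,\ldots,h_i$. Replacing every $x_j$ by $\min\{x_j,x\}$
preserves these requirements. So $I_i$ is empty or is an interval with left
endpoint $a_x$.

Given $I_{i-1}$, membership in $I_i$ is expressed by a first-order formula in
six real variables: $x_i$, $x_{i-1}$, the two coefficients of $h_i$, and the
two coordinates of an obstacle point. The formula involves $O(n+|Q|)$
polynomials of degree at most two. With the number of variables fixed,
cylindrical algebraic decomposition \cite{c75} eliminates quantifiers and finds
witnesses in polynomial time. We compute $I_1,\ldots,I_k$ in turn, check that
$b_x\in I_k$, and recover the halfplanes in reverse order.
\end{proof}

\subsection{The Dynamic Program}

We can now compete with every tame partial tree, in both cost and size.

\begin{lem}\label{lem:dp}
Suppose that there is a tame partial tree $T$ of cost $C=O(\log n)$ and size at
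most $S=O(n^2/\log n)$. Given $S$, a polynomial-time algorithm finds a diagram
for $G$ that, with probability $1-O(1/n)$, has size $O(n+S\log n)$ and cost at
most $C+O(1)$.
\end{lem}

\begin{proof}
Put $d_0=\lceil2\log^3n\rceil$ and $\Lambda=d_0+B_1$. Draw a sample $P$ of
$n^7$ points. Almost surely, they have distinct abscissae and avoid the lines
of $T$ and the boundary of $\Box$. By the Vapnik--Chervonenkis inequality
\cite{vc71}, with probability $1-O(1/n)$ every intersection of at most $d_0$
open or closed halfplanes has sample frequency within $n^{-3}$ of its
probability. In that event, every partial tree of depth at most $d_0$ and size
$O(n^2)$ has the same cost, up to $o(1)$, under $D$ and under the uniform
distribution on $P$. So we may work with $P$.

\medskip\noindent\emph{Candidate halfplanes.}
Let $\mathcal A$ be the family of subsets cut from $P$ by intersections of at
most 10 halfplanes. It has polynomial size. Call an intersection of at most
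three open or closed halfplanes a \emph{range}. For each $A\in\mathcal A$,
greedily choose a set $Q_A\subseteq A$ that meets every range containing more
than $2^{-4L}|A|$ points of $A$. Then $|Q_A|=O(2^{4L}\log n)=2^{O(L)}$. The
\emph{candidates} for $A$ are:
\begin{enumerate}
\item one closed halfplane for each possible trace on $Q_A$;
\item the closed halfplanes bounded by vertical lines through points of $Q_A$;
\item the halfplanes of one roof and of one floor, whenever these exist, for
each $a,b\in Q_A$, each sequence of at most $3L+10$ traces, and each of two
obstacle sets, namely $G$ and the set of separating edges.
\end{enumerate}
There are $2^{O(L^2)}$ candidates, and Lemma~\ref{lem:roof} finds them in
polynomial time.

\medskip\noindent\emph{The recurrence.}
A state is a triple $(A,\sigma,d)$. Here $A\in\mathcal A$, $\sigma$ is a
sequence of at most $7L$ candidates for $A$ or their complements, and
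$0\le d\le d_0$. Write $X=A\cap\bigcap\sigma$. Define $V(A,\sigma,d)$ as the
least value among the following options.
\begin{itemize}
\item \emph{Stop.} The value is $|X|$ times the charge of the interior of
$\Box\cap\bigcap\sigma$.
\item \emph{Test} a candidate $h$, with complement $\bar h$, provided that
$d>0$ and $|\sigma|<7L$. The value is
\[
   |X|+|P|/S+V(A,\sigma h,d-1)+V(A,\sigma\bar h,d-1).
\]
\item \emph{Restart} with any $A'\in\mathcal A$, provided that $\sigma$ is
nonempty. This makes no test. The value is
$\Lambda|X\setminus A'|+V(A',\emptyset,d)$.
\end{itemize}
There are $n^{O(1)}2^{O(L^3)}=n^{O(1)}$ states and the recurrence is acyclic,
so it can be solved in polynomial time.

The optimal choices from a state describe a partial tree of depth at most $d$.
Charge its leaves as in the stop option; the true charges can only be smaller.
By induction, $V$ bounds the total cost of the points of $X$ in this tree, plus
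$|P|/S$ for each test in the tree. For a restart, this holds because no point
can cost more than $\Lambda$. It therefore suffices to prove
\begin{equation}\label{eq:value}
   V(P,\emptyset,d_0)\le(C+O(1))|P| ,
\end{equation}
since the tree found then has cost at most $C+O(1)$ and $O(S\log n)$ tests.

\medskip\noindent\emph{Simulating $T$.}
Apply Lemma~\ref{lem:own} to $T$ with the sample distribution. For an internal
anchor $u$, the \emph{block} of $u$ is the subtree that extends from $u$ down
to the next anchors or leaves. It has depth at most $3L$. We simulate it with
$A=P\cap r(u)$ and $Q=Q_A$.

Consider a leaf $\ell$ of $T$ in this block whose cell has charge less than
$B_1$ and meets $Q$. Let $a$ and $b$ be the leftmost and rightmost points of
$Q\cap r(\ell)$. The cell has at most $3L+10$ sides and avoids the obstacle set
that corresponds to its charge. If $a\ne b$, its upper sides form a roof and
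its lower sides form a floor, with the abscissae of its vertices clamped to
$[a_x,b_x]$. So the candidates include a roof and a floor with the same data.
We call their halfplanes the \emph{substitutes} for the nonvertical sides of
$r(\ell)$. If $a=b$, we use no substitutes. In both cases, the interior of the
intersection of $\Box$, the slab $a_x\le x\le b_x$ and the substitutes has
charge at most that of $r(\ell)$.

Replace each test in the block by a candidate that splits $Q$ in the same way.
If the node is assigned to a leaf in this block and the corresponding side has
a substitute, use that substitute. At each leaf $\ell$ as above, go on to test
the two sides of the slab and the substitutes not yet tested, stopping at the
first failure or after the last test. At the other leaves of $T$, stop. At an
internal anchor $u'$ that ends the block, restart with $P\cap r(u')$. No
sequence is longer than $6L+12\le7L$.

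At most 10 sides of $r(\ell)$ come from nodes above the block. So the number of
tests added at $\ell$ is at most 12 plus the number of its unowned sides. By
Lemma~\ref{lem:own}, this is $O(1)$ on average over $P$. The leaf cells of $T$
have $O(S)$ sides in total, so the simulation has $O(S)$ tests, and the terms
$|P|/S$ sum to $O(|P|)$.

Call a point of $A$ \emph{stray} if one of the following holds:
\begin{itemize}
\item a substitute or replacement test of this block treats it differently from
the original halfplane;
\item it lies in a leaf cell of $T$ in this block, outside the vertical slab
spanned by the points of $Q$ in that cell. (If there are no such points, the
slab is empty.)
\end{itemize}
The stray points are covered by $O(L2^{3L})$ ranges that miss $Q$. Hence they
number $O(L2^{-L})|A|\le|A|/\Lambda^2$, and each contributes $O(\Lambda)$ to
the terms of this block. Every other point of $A$ follows its path in $T$, pays
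no restart penalty, passes all added tests, and pays at most its charge in $T$.
The sizes $|A|$ sum to at most $\Lambda|P|$ over all blocks, so stray points
contribute $O(|P|)$ in total. This proves \eqref{eq:value}.
\end{proof}

Combining the preceding lemmas gives our upper bound.

\begin{thm}\label{thm:upper}
Let $G$ be any planar subdivision with $n$ vertices, let $D$ be a distribution
under which lines have probability zero, and let $0\le\eps\le1$. In polynomial
time, using samples from $D$, one can construct a diagram $R$ for $G$ that,
with probability $1-O(1/n)$, has size $O(n^{2-\eps})$ and satisfies
\[
   \mu_D(R)\le\mu^*+O\bigl(1+\eps\log(\mu^*+2)\bigr).
\]
In particular, size $O(n^2)$ suffices for cost $\mu^*+O(1)$.
\end{thm}

\begin{proof}
For $\eps\le1/3$, apply Lemmas~\ref{lem:small} and~\ref{lem:dp}. For
$\eps>1/3$, it is enough to achieve size $O(n)$ and cost $\mu^*+O(\lambda)$.

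First construct the diagram for $\eps=0$ and unfold it. The resulting tree has
polynomial size, because the shared structures have depth $O(\log n)$. From
this tree construct the triangulation $\Delta$ of Lemma~\ref{lem:red}. That
construction needs the probabilities of triangles only to within $1/(2n)$, so a
sample suffices.

Now regard $\Delta$ as the input subdivision, and build its shared structures
as in Section~\ref{sec:partial} with $\eps=0$. There are $O(n/\log^4n)$
separating edges, and $B_0=O(\log\log n)$. Apply Lemma~\ref{lem:quad} to the
separating edges and the sides of the triangles of $\Delta$. Stop when the cell
lies in a triangle or has depth $d=\lfloor\log(n/\log n)\rfloor$. This partial
tree has size $O(n/\log n)$. It is tame because its cells have at most eight
sides within $\Box$. By \eqref{eq:quad}, it makes $\mu^*+O(\lambda)$ expected
tests.

The charge $B_1$ is paid with probability
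$O((n/\log^4n)d^22^{-d})=O(1/\log n)$. By Markov's inequality, the charge $B_0$
is paid with probability $O((\mu^*+2)/\log n)$. Since $\mu^*=O(\log n)$, the
expected charge is $O(1+(\mu^*+2)\log\log n/\log n)=O(\lambda)$.
Lemma~\ref{lem:dp} now gives a diagram of size $O(n)$ and cost
$\mu^*+O(\lambda)$ for $\Delta$, and hence for $G$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{A Matching Lower Bound}\label{sec:lower}

The hard instance has two kinds of queries. \emph{Red} queries lie in gadgets
arranged in columns. One gadget cannot be searched efficiently by itself, but
the gadgets of a column can be searched together, using nearly vertical cuts.
\emph{Blue} queries lie on long horizontal segments that pass between the
gadgets. A tree that keeps these segments intact isolates the gadgets and loses
on red queries. A tree that cuts them must store separate information for every
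column in order to do well on blue queries.

Throughout this section $k$ is a sufficiently large integer, and
\[
  K=k^4,\qquad N=2^{K^3},\qquad \delta=\tfrac12\sqrt{(\ln K)/K},\qquad
  h=\lceil2\log k\rceil .
\]

\subsection{The Gadget}

Let $p(a,t)=(a+t,at)$. This map is symmetric, is affine in each argument, and
determines the unordered pair $\{a,t\}$. For a binary string $w$, let
$t_w=\sum_jw_j100^{-j}$. For each $b\in\{0,1\}^K$ the gadget has a
\emph{needle}
\[
   \{p(a,t_b):-1\le a\le t_b\},
\]
with \emph{tip} $p(t_b,t_b)$. The needles are disjoint segments tangent to a
parabola, and we order them by $t_b$. Writing $b|i$ for the prefix of length
$i$, needle $b$ carries the \emph{markers}
\[
   m_i(b)=p(t_{b|i}-100^{-i},\,t_b),\qquad 0\le i<K,
\]
which occur along it in this order. Let $\pi$ be the distribution on
$\{0,1\}^K$ whose bits are independent and equal 1 with probability
$1/2-\delta$.

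A line $Y=\theta X+c$ with $|\theta|,|c|\le1$ is called \emph{axial}. The lines
that contain the needles are axial.

The needles can be separated without being cut. For a prefix $w$ with $|w|<K$,
put $\xi=100^{-|w|-1}$ and $\theta=t_w+3\xi/4$. The expression
$(a-\theta)(t_b-\theta)-\xi^2/4$ is an affine function of the point $p(a,t_b)$.
For all $a\le t_b$, it is positive if $b$ extends $w0$ and negative if $b$
extends $w1$. These tests form a complete binary tree of depth $K$, the
\emph{gadget tree}. It cuts no needle, even if the needles are extended
indefinitely away from their tips.

Fix a prefix $w$ of length $i\le K-h-2$. Its \emph{bundles} are the $2^h$ sets
of needles obtained by fixing the next $h$ bits after $w$. The \emph{stem} of a
needle $b$ in one of these bundles is the segment from $m_i(b)$ to
$m_{i+h+1}(b)$. The next lemma says that a test has little freedom if it leaves
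stems intact.

\begin{lem}\label{lem:stems}
\begin{enumerate}
\item[(a)] A convex set that contains stems from two bundles of $w$ contains
the tips of all bundles strictly between them.
\item[(b)] Suppose that a test sends the stems of $b<b'$, from consecutive
bundles of $w$, entirely to opposite sides. Let $z$ be the longest common
prefix of $b$ and $b'$. Then the line of the test is axial, its slope lies in
$[t_w,t_w+100^{-i})$, and the stem of $b$ goes to its upper side. Every tip of
the gadget that goes to the lower side is in the bundle of $b$ or has prefix
$z1$. The test cuts the stem of every needle with prefix $w$ that comes after
all needles with prefix $z$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Let the stems have parameters $s<s'$, and let $t$ be the parameter of a
needle in a bundle between them. The second stem contains $p(t,s')$ and
$p(s,s')=p(s',s)$. The point $p(t,s)$ lies between the first stem and
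$p(s',s)$. The tip $p(t,t)$ lies between $p(t,s)$ and $p(t,s')$.

(b) Apply $t\mapsto100^i(t-t_b)$ to both arguments of $p$. This induces an
affine map of the plane that preserves upper and lower sides. Now $b$ has
parameter 0 and $b'$ has some parameter $g$. Put $e=100^{-h}/99$. Parameters in
different bundles differ by at least $98e$, so $98e\le g\le1/99$. The stem with
parameter $t$ is $\{p(a,t):-A\le a\le t-e_t\}$, where $A\ge1$ is common to all
stems and $0<e_t\le e$.

Write the affine function of the test as $F(a,t)=\alpha at-\beta(a+t)+\gamma$,
with $F\ge0$ on the stem of $b$ and $F\le0$ on the stem of $b'$. On one of the
two stems the inequality is strict. From $F(-e_0,0)\ge0\ge F(0,g)$ we get
$\beta>0$. After scaling to $\beta=1$, we also get $-e\le\gamma\le g$. Then
$F(-A,g)\le0$ gives $\alpha g\ge1-(g+e)/A\ge0.9$.

So the positive side is the upper side. The slope $1/\alpha$ lies in
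$(0,0.02)$, and the intercept has absolute value less than $0.001$. Undoing the
substitution gives an axial line of slope $t_b+100^{-i}/\alpha$, which lies in
the stated interval.

When $at\ge0$ we have $F(a,t)\ge0.9at/g-a-t-e$. This is positive if
$a=t\le-e$, and also if $a,t\ge3g$. The needles before the bundle of $b$ have
$t\le-98e$, and those after the prefix $z$ have $t\ge90g$. Their tips are
therefore on the upper side. The bundle of $b$ is the last one with prefix
$z0$, so the claim about tips follows.

Finally, consider a stem with $t\ge90g$. At one end, $F(t-e_t,t)>0$. At the
other end, $F(-A,t)<0$, because $F(-A,\cdot)$ is affine and
$F(-A,0)>0\ge F(-A,g)$.
\end{proof}

\subsection{The Triangulation and a Fast Tree}

For $1\le c\le N$, \emph{column $c$} is the strip $c-1\le x\le c$. Its
\emph{core} is given by $|x-(c-1/2)|<1/4$. We place gadgets near the heights
$1,\ldots,K$, called \emph{rows}, and build a tree $T^\circ$ at the same time.

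A \emph{slot} in row $j$ is a leaf of the current tree together with a line,
its \emph{axis}. The axis lies in the core of a column at all heights in
$[0,K+2]$, and in the cell of the leaf at all heights in $[j,K+1]$. The tree
begins with a balanced search on the lines $x=c+1/8$, $1\le c<N$. Its $N$
leaves, with axes $x=c-1/2$, are the slots of row~1.

Given the slots of row $j\le K$, put a gadget in each by the map
\[
   (X,Y)\mapsto o-\zeta X\mathbf d+\zeta^2Y(1,0),
\]
where $o$ is the point of the axis at height $j$ and $\mathbf d$ is its upward
unit direction. The terms axial, upper and lower always refer to the gadget's
own coordinates. As $\zeta\to0$, the gadget shrinks to $o$ and its axial lines
converge to the axis. We choose $\zeta$, for the whole row, so small that each
gadget $\Gamma$ has the following properties.
\begin{enumerate}
\item[(G1)] Its needles lie within distance $1/8$ of $o$. They remain in the
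cell of the slot when extended away from their tips up to height $K+1$.
\item[(G2)] Its axial lines stay in the core at all heights in $[0,K+2]$. Any
other gadget in the same row lies strictly on the upper side of all these
lines, or strictly on the lower side of all of them.
\end{enumerate}
The last statement then holds for all gadgets in other columns as well.

Attach the gadget tree to the slot. At the leaf of needle $b$, attach a path of
\[
   s_b=\max\bigl\{1,\lceil\log(K2^{-K}/\pi(b))\rceil\bigr\}\le K
\]
tests. Their lines are parallel to the needle, lie on one side of it, and are
successively closer to it. The last leaf contains the needle. If the lines are
close enough to the needle, each of the other $s_b$ leaves is a slot of row
$j+1$, with an axis parallel to the needle. The slots of row $K+1$ stay empty.
The tree so far has depth at most $\log N+2K^2$.

For $1\le j\le K$, \emph{band $j$} consists of $N$ horizontal segments, called
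\emph{rails}, that run from $x=0$ to $x=N$ at distinct heights in
$(j+1/3,j+2/3)$. Enclose each needle and each rail in the interior of its own
thin triangle, keeping these triangles disjoint, and complete them to a
triangulation $G$. It has $n=N^{1+o(1)}$ vertices.

\paragraph{Red Queries.}
Let $d(\Gamma)$ be the depth of the slot of gadget $\Gamma$, and let
$\sigma=\sum_b2^{-K-s_b}\le1/K$. Over the gadgets in row $j$ of one column, the
numbers $2^{-d(\Gamma)}$ sum to $(1-\sigma)^{j-1}/N$, which lies between
$1/(3N)$ and $1/N$. So their sum $W$ over all gadgets lies between $K/3$ and
$K$.

A red query chooses a gadget with probability $\Pr(\Gamma)=2^{-d(\Gamma)}/W$,
and then a needle according to $\pi$. With probability $1/2$ the query is the
tip of this needle, and otherwise it is a uniformly random marker. Let $H_0$ be
the entropy of the pair (gadget, needle).

The depth of a needle in $T^\circ$, minus the logarithm of the reciprocal of
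its probability, is
\[
   K+s_b+\log(\pi(b)/W)\le\max\{0,\log(2^K\pi(b)/K)\}+O(1)
       \le2^K\pi(b)/K+O(1).
\]
Since $\sum_b2^K\pi(b)^2=(1+4\delta^2)^K\le K$, the expected depth is at most
$H_0+O(1)$.

\paragraph{Blue Queries.}
Fix $0<\eps\le1$ and put $M=\lceil N^{1-\eps/2}\rceil$. The \emph{grid}
consists of the $KN^2$ points on rails with abscissa in $\{1,\ldots,N\}$. For
each abscissa we will select $M$ grid points, allowing repetitions. A blue
query is uniform over these $NM$ selections.

\medskip
We complete $T^\circ$ as follows. At each leaf, test the three sides of the
triangle around its needle, if it has one. If that fails, perform a binary
search by height among the $M$ selected points of the column, and test the
triangle around the rail found. If that fails too, continue with any tree for
$G$. The costs of $T^\circ$ on the two kinds of queries satisfy
\begin{equation}\label{eq:fast}
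  \mu_{\rm red}(T^\circ)\le H_0+O(1),\qquad
  \mu_{\rm blue}(T^\circ)\le(2-\eps/2)\log N+O(K^2).
\end{equation}

\subsection{The Cost of a Small Diagram}

Call a tree or diagram \emph{admissible} if points on different needles or
rails always follow different search paths. Every diagram for $G$ is admissible.

Fix an admissible tree $T$. Band $j$ is \emph{closed} at column $c$ if, for one
of its rails, the entire portion in column $c$ reaches a single leaf. Let
$\phi$ be the fraction of the $KN$ pairs $(c,j)$ for which this happens. We
show that red queries are expensive when $\phi$ is large, and that blue queries
are expensive for small diagrams when $\phi$ is small.

A prefix $w$ in a gadget, of length at most $K-h-2$, is \emph{quiet} if each of
its bundles has a needle whose entire stem reaches a single leaf. Otherwise it
is \emph{noisy}. For a gadget $\Gamma$ and $b$ drawn from $\pi$, let $Q_\Gamma$
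be the expected number of quiet prefixes of $b$. Let $F_\Gamma$ be the
conditional entropy, given $b$, of the leaf reached by a uniformly random
marker of $b$. We first show that one of these two quantities is large.

\begin{lem}\label{lem:dichotomy}
Every gadget $\Gamma$ has $\delta^2Q_\Gamma+F_\Gamma=\Omega(\log K)$.
\end{lem}

\begin{proof}
Split the indices $0,\ldots,K-1$ into $k$ \emph{runs} of $k^3$ consecutive
indices. An index $i$ is \emph{eligible} if $i$ and $i+h+1$ lie in the same
run. At least $3K/4$ indices are eligible. For a needle $b$, call a run
\emph{noisy} if $b|i$ is noisy for at least $k^3/4$ of its eligible indices
$i$. Call the run \emph{broken} if its markers on $b$ do not all reach the same
leaf.

Reveal the bits of $b$ in order. A noisy prefix has a bundle all of whose stems
are cut. The next $h$ bits select that bundle with conditional probability at
least $(1/2-\delta)^h\ge1/(3k^2)$. If this happens at an eligible index, the
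run is broken, by convexity of the leaves. In a noisy run, some residue class
modulo $h$ contains at least $k^3/(4h)$ eligible noisy indices, and the
corresponding trials use disjoint bits. By a union bound over runs and
residues, the probability that some noisy run is unbroken is at most
$kh\exp(-k/(12h))=o(1)$.

Suppose that every noisy run of $b$ is broken. If $b$ has at least $K/4$ quiet
prefixes, then $\delta^2$ times their number is $\Omega(\log K)$. Otherwise,
more than $K/2$ eligible indices are noisy, so at least $k/4$ runs are noisy,
and hence broken.

In this case, choose a break in every second broken run. The markers that reach
any one leaf are consecutive, so these breaks divide the markers into intervals
that are determined by the leaf. At least $k/8-1$ of the intervals contain a
whole run, and so have probability at least $1/k$. All but two of them have
probability at most $1/3$, and each of those contributes at least $(\log k)/k$
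to the entropy. The entropy of the leaf given $b$ is thus $\Omega(\log K)$.
\end{proof}

Next we show that, in a gadget lying between two closed bands, each quiet
prefix forces an unbalanced test.

\begin{lem}\label{lem:redcost}
There is an absolute constant $c_1>0$ such that, for every admissible tree $T$
and every integer $1\le J\le K$,
\[
   \mu_{\rm red}(T)\ge H_0-\log J+c_1\max\{0,\phi-2/J\}\log K .
\]
\end{lem}

\begin{proof}
Call a gadget in column $c$ and row $j$ \emph{sealed} if band $j$ and one of
the bands $j-J,\ldots,j-1$ are closed at column $c$. In each column, at most
$K/J+1\le2K/J$ closed bands have no closed band among their $J$ predecessors.
The gadgets in one row of one column have total probability at least $1/(3KN)$.
So the sealed gadgets have total probability at least $(\phi-2/J)/3$.

The leaf of a marker determines its needle. By \eqref{eq:red}, the cost of $T$
on markers is therefore at least
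\begin{equation}\label{eq:markers}
   H_0+\sum_\Gamma\Pr(\Gamma)F_\Gamma .
\end{equation}
We will show that its cost on tips is at least
\begin{equation}\label{eq:tips}
   H_0-\log J+\frac{\delta^2}{14}\sum_{\Gamma\text{ sealed}}\Pr(\Gamma)Q_\Gamma .
\end{equation}
Averaging \eqref{eq:markers} and \eqref{eq:tips} and applying
Lemma~\ref{lem:dichotomy} then proves the lemma.

Fix a residue class of rows modulo $J$, and let $\nu$ be the distribution of
tips conditioned on this class. Write $\nu(v)$ for the mass that reaches a node
$v$. Let $w$ be a quiet prefix in a sealed gadget $\Gamma$ of the class, and
write $\nu(w)$ for the mass of the tips of $\Gamma$ with prefix $w$. From each
bundle of $w$, choose a stem that reaches a single leaf. Let $v$ be the deepest
node reached by all chosen stems with prefix $w0$. We say that $w$
\emph{blames} $v$.

\medskip\noindent\emph{The node $v$ is unbalanced.}
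Each bundle with prefix $w0$ has mass at most
$(1/2+\delta)^{h-1}\nu(w0)\le(\delta/10)\nu(w0)$. By
Lemma~\ref{lem:stems}(a),
\begin{equation}\label{eq:big}
   \nu(v)\ge(1-\delta/5)\nu(w0)\ge\nu(w)/3 .
\end{equation}
By admissibility, $v$ is not a leaf. So its test separates two consecutive
chosen stems, whose longest common prefix $z$ extends $w0$. By
Lemma~\ref{lem:stems}(b), this test would cut the chosen stems with prefix
$w1$, so none of them reaches $v$. Hence a proper ancestor of $v$ separates the
last chosen stem of $w0$ from the first chosen stem of $w1$. By
Lemma~\ref{lem:stems}(b) again, all points that reach $v$ are on the upper side
of an axial line of $\Gamma$.

We claim that no tip from another row of the class, in the column of $\Gamma$,
reaches $v$. Suppose one does. Since $\Gamma$ is sealed, the segment from that
tip to a tip of $\Gamma$ that reaches $v$ crosses a rail whose entire portion
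in the column reaches a single leaf. By convexity the crossing point reaches
$v$, and hence so does the entire portion. But by (G2) this portion has points
strictly on both sides of every axial line of $\Gamma$, a contradiction.

Let $v'$ be the child of $v$ on the lower side. Its points are on the upper
side of one axial line of $\Gamma$ and on the lower side of another. By (G2)
and the claim, all of its mass comes from $\Gamma$. Lemma~\ref{lem:stems}(b)
now gives
\[
   \nu(v')\le\nu(z1)+(\delta/10)\nu(w0)\le(1/2-0.9\delta)\nu(w0)
      \le(1/2-\delta/2)\nu(v).
\]
Thus $v$ contributes at least $\delta^2\nu(v)/2$ to the redundancy
\eqref{eq:red} of $T$ under $\nu$.

\medskip\noindent\emph{No node is blamed too much.}
Suppose that a prefix in another gadget $\Gamma'$ of the class also blames $v$.
The line of $v$ is axial for $\Gamma$ and separates stems of $\Gamma'$. By
(G2), $\Gamma'$ is in another row of the same column. But tips of $\Gamma'$
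reach $v$, which contradicts the claim.

So all prefixes $w$ that blame $v$ belong to $\Gamma$. Their intervals
$[t_w,t_w+100^{-|w|})$ all contain the slope of the line of $v$. The intervals
of incomparable prefixes are disjoint, so these prefixes form a chain. Their
masses decrease along the chain by a factor of at most $1/2+\delta$ per step.
By \eqref{eq:big}, they sum to at most $7\nu(v)$.

The redundancy under $\nu$ is therefore at least $(\delta^2/14)\sum_w\nu(w)$,
where $w$ ranges over the quiet prefixes of the sealed gadgets in the class.
Now average over the classes. Conditioning on the class lowers the entropy of
the tip by at most $\log J$, and \eqref{eq:tips} follows.
\end{proof}

The size of the diagram enters only in the next lemma. It says that a small
diagram cannot take advantage of a random selection of blue points.

\begin{lem}\label{lem:bluecost}
The blue points can be selected so that every admissible diagram $R$ of size at
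most $S=N^{2-3\eps/4}$ has
\[
   \mu_{\rm blue}(R)\ge(2-2\phi)\log N-2,
\]
where $\phi$ is defined by the unfolding of $R$.
\end{lem}

\begin{proof}
For a grid point $q$, let $f_R(q)$ be the smaller of $3\log N$ and the length
of its search path.

First let $q$ be uniform on the grid. Its leaf determines its rail, so every
leaf has probability at most $1/N$. If $q$ shares its leaf with another grid
point, then by convexity its band is closed at one of the two adjacent columns.
So at least a $1-2\phi$ fraction of the grid points are alone in their leaves,
and these leaves have probability at most $1/N^2$. The entropy of the leaf is
thus at least $(2-2\phi)\log N$. Over the leaves that contain grid points, the
weights $2^{-f_R}$ sum to at most $1+KN^2/N^3\le2$. Gibbs' inequality gives
$\E f_R\ge(2-2\phi)\log N-1$.

Now select the $M$ points at each abscissa independently and uniformly. For
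fixed $R$, Hoeffding's inequality shows that the average of $f_R$ over the
selection is less than $\E f_R-1$ with probability at most
$\exp(-2NM/(9\log^2N))$.

A halfplane can split the grid in only $N^{O(1)}$ ways, and each node has at
most $S^2$ choices of successors. So diagrams of size at most $S$ give only
$2^{O(S\log N)}$ different functions $f_R$. Since $NM\ge N^{2-\eps/2}$, a union
bound finishes the proof.
\end{proof}

It remains to mix the two kinds of queries so that $\phi$ cancels.

\begin{thm}\label{thm:lower}
There is an absolute constant $c>0$ with the following property. For all fixed
$0<\eps\le1$ and $C>0$, and for infinitely many $n$, there are a triangulation
$G$ with $n$ vertices and an absolutely continuous distribution $D$ such that
$\mu^*=\Theta(\log n)$ and every diagram $R$ for $G$ of size at most
$Cn^{2-\eps}$ satisfies
\[
   \mu_D(R)\ge\mu^*+c\,\eps\log\mu^* .
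\]
\end{thm}

\begin{proof}
Take $G$ as above, with the selection of Lemma~\ref{lem:bluecost}. For large
$k$ we have $Cn^{2-\eps}\le N^{2-3\eps/4}$. Let $D_0$ produce a blue query with
probability
\[
   \omega=\frac{c_1\log K}{4\log N}\le\frac12
\]
and a red query otherwise. Put $J=\lceil16/\eps\rceil$. By
Lemmas~\ref{lem:redcost} and~\ref{lem:bluecost}, every admissible diagram $R$
of the given size has
\begin{align*}
  \mu_{D_0}(R)
   &\ge(1-\omega)H_0-\log J+\frac{c_1}{2}\Bigl(\phi-\frac2J\Bigr)\log K
        +\omega(2-2\phi)\log N-2\\
   &\ge(1-\omega)H_0+2\omega\log N-\frac{c_1\eps}{16}\log K-\log J-2 .
\end{align*}
On the other hand, \eqref{eq:fast} and $\omega K^2=o(1)$ give
\[
  \mu_{D_0}(T^\circ)\le(1-\omega)H_0+2\omega\log N-\frac{c_1\eps}{8}\log K+O(1).
\]

To obtain $D$, add to the query an independent vector that is uniform in a
small disc about the origin. If the disc is small enough, \eqref{eq:fast} still
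holds, and every translated needle or rail stays inside its face. For each
vector in the disc, translating a diagram for $G$ by the opposite vector gives
an admissible diagram of the same size. Averaging over the disc shows that both
bounds above hold for $D$. Hence
\[
   \mu_D(R)-\mu^*\ge\frac{c_1\eps}{16}\log K-\log J-O(1).
\]
Finally, $\mu^*\ge(1-\omega)H_0\ge\frac12\log N$ and $\mu^*=O(\log n)=O(K^3)$.
So $\mu^*=\Theta(\log n)$ and $\log\mu^*=3\log K+O(1)$. The theorem follows,
with $c=c_1/50$, for all sufficiently large $k$.
\end{proof}

\end{document}
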